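\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tc}{\,:\,}

\numberwithin{equation}{section}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Generalized Uncertainty Inequalities:\\ a Short Proof and the Best Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

According to the uncertainty principle, the more a function is concentrated, the more its Fourier transform is spread out. Among the many ways of measuring this (see the survey \cite{FS}), two concern us here. One is the Heisenberg-Pauli-Weyl inequality on $\R^n$,
\[\|f\|_2 \leq C_{\alpha,\beta} \||x|^\alpha f\|_2^{\frac{\beta}{\alpha+\beta}} \|(-\Delta)^{\beta/2} f\|_2^{\frac{\alpha}{\alpha+\beta}} \qquad (\alpha,\beta>0).\]
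The other is the ``local'' inequality of Faris \cite{Fa} and Price \cite{P}, which implies the previous ``global'' one and which, for balls in frequency space, reads
\[\|\chi_{\left[0,1/t\right[}(-\Delta) f\|_2 \leq C_\gamma\, t^{-\gamma/2} \||x|^\gamma f\|_2 \qquad (0<\gamma<n/2,\ t>0).\]

Ciatti, Ricci and Sundari \cite{CRS} and Ricci \cite{R} carried these inequalities over to spaces of polynomial volume growth. Martini \cite{M} then replaced $|x|$ and $-\Delta$ by positive self-adjoint operators $T$ and $L$ on an abstract Hilbert space $H$. Their spectral projections $F_r$ and $E_\lambda$ are measured by means of a second Banach space $V$, such that $(H,V)$ is a reflexive regular Banach couple. Under a balance condition (with constants $K,\eta,\delta$) and a growth condition (with constants $M,\gamma$), the main theorem of \cite{M} gives
\begin{equation}\label{eq:intro}
\|E_{1/t} f\|_H \leq \eta^{-\gamma}\bigl(1+K\sqrt{1+2\gamma M}\bigr)\, t^{-\gamma\delta} \|T^\gamma f\|_H,
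\end{equation}
and global inequalities follow.

The proof in \cite{M} follows the Euclidean pattern, which is also found in the later work of Ghobber and Jaming \cite{GJ} on integral transforms. One writes $f = F_r f + (1-F_r)f$, and estimates the first piece in $V$ and the second in $H$. In the abstract setting the norm of $F_r f$ in $V$ is recovered by testing against a dual space. For this reason \cite{M} discusses biduals and reflexivity of couples, renorms $V$, and compares three operator norms in a preliminary lemma.

Other methods are available when there is more structure: Hardy inequalities on stratified groups \cite{CCR}, isoperimetric inequalities \cite{DT,MM}, or, for global inequalities involving a Fourier-like transform, the short arguments of Wigderson and Wigderson \cite{WW} and of F\"uhr \cite{Fu}. These works do not treat \eqref{eq:intro} in its generality, and we know of no earlier proof of it other than the original one.

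Here we give a proof in which $f$ is not decomposed and its size in $V$ plays no role. We look instead at a unit vector $g$ in the range of $E_{1/t}$, and compute a single integral to see that
\[g = T^\gamma h \qquad\text{with}\qquad \|h\|_H \lesssim t^{-\gamma\delta}.\]
The local inequality is then the Cauchy-Schwarz inequality for $\langle g,f\rangle = \langle h,T^\gamma f\rangle$. Only the spectral theorem and the definition of a dual norm are needed. The hypotheses of reflexivity and regularity disappear, and the constant in \eqref{eq:intro} drops to
\[\eta^{-\gamma}\sqrt{1+2\gamma MK^2},\]
which turns out to be the best possible for all values of the parameters.

The individual ingredients are known. The identity $\|Pv\|_H^2=\langle Pv,v\rangle$ for projections, and the integration of $\|F_s g\|_H^2$ against a power of $s$, are both used in \cite{M}. Our bound for $\|F_s g\|_H$ is an abstract form of the estimate of Donoho and Stark \cite{DS} for band-limited functions. Pairing $T^{\gamma}$ with $T^{-\gamma}$ is the classical way from Hardy's inequality to Heisenberg's. What we add is the observation that, when these are applied to the range of $E_{1/t}$, nothing else is required.

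Below we prove the local and global theorems of \cite{M}, show that the local constant is optimal, and work out the case of polynomial growth.

\section{Uncertainty inequalities}

\subsection{Preliminaries}\label{subsection:preliminaries}

Let $H$ be a complex Hilbert space and $V$ a Banach space such that $(H,V)$ is a \emph{Banach couple}, i.e.\ both are continuously embedded in one Hausdorff topological vector space. For $g \in H$ put
\[\|g\|_{V^\circ} = \sup\{|\langle g,v\rangle| \tc v \in H \cap V,\ \|v\|_V \leq 1\},\]
and write $H \cap V^\circ$ for the set of those $g$ for which this is finite. By definition,
\begin{equation}\label{eq:pairing}
|\langle g,v\rangle| \leq \|g\|_{V^\circ}\|v\|_V \qquad\text{for $g \in H\cap V^\circ$, $v \in H \cap V$.}
\end{equation}
For a bounded operator $P$ on $H$, the symbols $\|P\|_{V \to V^\circ}$ and $\|P\|_{V^\circ \to V}$ stand for its norms as a map $H \cap V \to H \cap V^\circ$ and $H \cap V^\circ \to H \cap V$, the two spaces being normed by $\|\cdot\|_V$ and $\|\cdot\|_{V^\circ}$. They are $+\infty$ if $P$ does not define such a bounded map.

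This agrees with the notation of \cite{M}. There $H \cap V$ is dense in $V$, and $V^\circ$ is the closure of $H \cap V^*$ in the conjugate-dual $V^*$, so the supremum above is the norm of $g$ in that space.

\subsection{The main theorems}\label{subsection:theorems}

Fix two positive self-adjoint operators $L,T$ on $H$, which need be neither bounded nor injective. Call $E,F$ their spectral measures and abbreviate
\[E_\lambda = E(\left[0,\lambda\right[), \qquad F_\lambda = F(\left[0,\lambda\right[).\]
If $f$ is outside the domain of an operator occurring on the right-hand side of an inequality, that side is read as $+\infty$. The next three statements contain, in order, Theorem~2.2, Theorem~2.3 and Corollary~2.4 of \cite{M} (we refer throughout to the arXiv version).

\begin{thm}\label{thm:local}
Let $A = \left]a,b\right[$ with $0 \leq a < b \leq +\infty$, and let $\eta,\delta,\gamma,K,M > 0$. Assume that a measurable function $\Phi : \left[0,\eta b^\delta\right[ \to \left[0,+\infty\right[$ satisfies\footnote{The norm in \eqref{eq:balance} is understood to be finite. One may also allow it to be infinite when $\Phi(r)=0$, $r=\eta t^\delta$, because the conclusion is then trivial. Indeed $F_r$ vanishes on $H\cap V^\circ$, and this space is dense in $H$, since the continuous functionals on $H+V$ separate the points of $H$ and are represented on $H$ by vectors of $H \cap V^\circ$. Thus $F_r=0$ and $\|f\|_H \leq r^{-\gamma}\|T^\gamma f\|_H$.}
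\begin{align}
\|F_s\|_{V^\circ \to V} &\leq \Phi(s) &&\text{for $0 \leq s < \eta b^\delta$,} \label{eq:volume}\\
\|E_{1/t}\|_{V \to V^\circ}\,\Phi(\eta t^\delta) &\leq K^2 &&\text{for $t \in A$,} \label{eq:balance}\\
\int_0^r s^{-2\gamma}\Phi(s)\,\frac{ds}{s} &\leq M r^{-2\gamma}\Phi(r) &&\text{for $\eta a^\delta < r < \eta b^\delta$.} \label{eq:growth}
\end{align}
Then, with $C = \eta^{-\gamma}\sqrt{1+2\gamma MK^2}$,
\begin{equation}\label{eq:local}
\|E_{1/t} f\|_H \leq C t^{-\gamma\delta}\|T^\gamma f\|_H
\end{equation}
for every $f \in H$ and $t \in A$.
\end{thm}

\begin{proof}
Fix $t \in A$, put $r = \eta t^\delta$ and $N = \|E_{1/t}\|_{V \to V^\circ}$, and let $g$ be a unit vector in the range of $E_{1/t}$. For $v \in H \cap V$, by \eqref{eq:pairing},
\[|\langle g,v\rangle|^2 \leq \|E_{1/t}v\|_H^2 = \langle E_{1/t}v,v\rangle \leq N\|v\|_V^2,\]
that is, $\|g\|_{V^\circ}^2 \leq N$. Hence, by \eqref{eq:pairing} and \eqref{eq:volume},
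\[\|F_s g\|_H^2 = \langle g,F_s g\rangle \leq N\Phi(s) \qquad\text{for $s \leq r$,}\]
while $\|F_s g\|_H^2 \leq 1$ for $s>r$. Since $\lambda^{-2\gamma} = 2\gamma\int_\lambda^\infty s^{-2\gamma}\,ds/s$ for $\lambda \geq 0$ (both sides being infinite at $\lambda=0$), Tonelli's theorem, \eqref{eq:growth} and \eqref{eq:balance} give
\begin{align*}
\int_{\left[0,+\infty\right[} \lambda^{-2\gamma}\,\|F(d\lambda)g\|_H^2
&= 2\gamma\int_0^\infty s^{-2\gamma}\|F_s g\|_H^2\,\frac{ds}{s}\\
&\leq \bigl(2\gamma MN\Phi(r)+1\bigr)\,r^{-2\gamma} \leq C^2t^{-2\gamma\delta}.
\end{align*}
In particular $F(\{0\})g=0$, and by the spectral theorem $g = T^\gamma h$, where $h=\int_{\left]0,+\infty\right[}\lambda^{-\gamma}F(d\lambda)g$ has norm at most $Ct^{-\gamma\delta}$. So, for $f$ in the domain of $T^\gamma$,
\[|\langle g,f\rangle| = |\langle h,T^\gamma f\rangle| \leq Ct^{-\gamma\delta}\|T^\gamma f\|_H.\]
If $E_{1/t}f \neq 0$, the choice $g = E_{1/t}f/\|E_{1/t}f\|_H$ yields \eqref{eq:local}; otherwise there is nothing to prove.
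\end{proof}

\begin{rem}
The only norm estimated by testing is $\|g\|_{V^\circ}$, which is \emph{defined} by testing. In \cite{M} it is $\|F_r f\|_V$, and this step relies on the isometric embedding of $V$ in $V^{\circ\circ}$. This is why no property of the couple is needed here.
\end{rem}

To pass to the global inequality it is enough to use \eqref{eq:local} at one value of $t$, together with the inequalities of Jensen and Chebyshev. This is a standard device (similar choices of scale are made in \cite{WW,Fu}), and it replaces the two optimizations in \cite{M}.

\begin{thm}\label{thm:global}
Let $\gamma,\delta,C>0$ be arbitrary, and let $f \in H$ be a vector for which \eqref{eq:local} is true for every $t>0$. If $\alpha \geq \gamma$ and $\beta>0$, then
\begin{equation}\label{eq:global}
\|f\|_H \leq D\,\|T^\alpha f\|_H^{\frac{\beta}{\alpha+\beta}}\|L^{\beta\delta}f\|_H^{\frac{\alpha}{\alpha+\beta}},
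\end{equation}
with $D = \bigl(2(2C)^{\beta/\gamma}\bigr)^{\frac{\alpha}{\alpha+\beta}}$.
\end{thm}

\begin{proof}
We may assume that $\|f\|_H=1$ and that $x = \|T^\alpha f\|_H$ is finite. Jensen's inequality for the probability measure $\|F(\cdot)f\|_H^2$ gives $\|T^\gamma f\|_H \leq x^{\gamma/\alpha}$, so
\[\|E_{1/t}f\|_H \leq Ct^{-\gamma\delta}x^{\gamma/\alpha} \qquad\text{for all $t>0$.}\]
The left-hand side tends to $1$ as $t \to 0^+$, hence $x>0$. For $t^\delta = (2C)^{1/\gamma}x^{1/\alpha}$ the right-hand side equals $1/2$, and therefore
\[1 \leq 2\|(1-E_{1/t})f\|_H \leq 2t^{\beta\delta}\|L^{\beta\delta}f\|_H = 2(2C)^{\beta/\gamma}x^{\beta/\alpha}\|L^{\beta\delta}f\|_H.\]
Now raise both sides to the power $\alpha/(\alpha+\beta)$.
\end{proof}

\begin{cor}\label{cor:global}
If the assumptions of Theorem~\ref{thm:local} are met with $A = \left]0,+\infty\right[$, then \eqref{eq:global} is true for every $f \in H$ and $\alpha,\beta>0$, with a constant $D$ determined by $M,K,\eta,\gamma,\alpha,\beta$.
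\end{cor}

\begin{proof}
Condition \eqref{eq:growth} says that $\int_0^r (r/s)^{2\gamma}\Phi(s)\,ds/s \leq M\Phi(r)$, so it is preserved when $\gamma$ decreases. Apply the two theorems with $\min\{\alpha,\gamma\}$ in place of $\gamma$.
\end{proof}

\subsection{The size of the constant}\label{subsection:constant}

The proofs are now complete. We add an example showing that the first of them loses nothing.

\begin{prp}\label{prp:sharp}
For no choice of $\eta,\delta,\gamma,K,M>0$ does Theorem~\ref{thm:local} remain true with a smaller constant $C$, even if $H$ is required to be two-dimensional.
\end{prp}

\begin{proof}
It suffices to treat $\eta=\delta=1$. The general case follows by replacing $T$, $L$, $\Phi$, $A$ with $\eta T$, $L^{1/\delta}$, $\Phi(\cdot/\eta)$, $\{t \tc t^\delta \in A\}$.

Let $0<M'<M$ and $p = \min\{1/2,K^2\}$, and define $\sigma \in \left]0,1\right[$ by
\[p(\sigma^{-2\gamma}-1) = 2\gamma M'K^2.\]
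Give the points of $X=\{\sigma,1\}$ the masses $p$ and $1-p$ respectively. Take $H = L^2(X)$ and $V = L^1(X)$, so that $\|\cdot\|_{V^\circ}=\|\cdot\|_\infty$. Let $P$ be the orthogonal projection onto the constants. For $\sigma<a<1$ set $A = \left]a,1\right[$ and
\[Tf(x) = xf(x), \qquad L = \frac{1-P}{a}, \qquad
\Phi(s) = \begin{cases}
0 &\text{for $0 \leq s \leq \sigma$,}\\
p &\text{for $\sigma<s\leq a$,}\\
K^2 &\text{for $a<s<1$.}
\end{cases}\]
The norm $\|F_s\|_{\infty\to1}$ is the mass of $\{x<s\}$, so \eqref{eq:volume} holds. For $t \in A$ we have $E_{1/t}=P$ and $\|P\|_{1\to\infty}=1$, so \eqref{eq:balance} holds. As $a \to 1^-$,
\[\int_0^1 s^{-2\gamma}\Phi(s)\,\frac{ds}{s} \longrightarrow \frac{p(\sigma^{-2\gamma}-1)}{2\gamma} = M'K^2.\]
Fix $a$ so close to $1$ that this integral is at most $MK^2$. Then \eqref{eq:growth} holds too, because $Mr^{-2\gamma}\Phi(r) \geq MK^2$ for $r \in A$.

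Finally, the function $f(x)=x^{-2\gamma}$ satisfies
\[\|Pf\|_2 = \|T^\gamma f\|_2^2 = p\sigma^{-2\gamma}+1-p = 1+2\gamma M'K^2.\]
Any constant $C$ for which \eqref{eq:local} holds is thus at least $t^\gamma\sqrt{1+2\gamma M'K^2}$. Let $t \to 1^-$ and then $M' \to M$.
\end{proof}

This concerns the class of all data allowed in Theorem~\ref{thm:local}. Particular operators may admit a better constant, and no optimality is claimed for $D$.

\subsection{Couples of Lebesgue spaces}\label{subsection:lebesgue}

Let $(X,m)$ be any measure space, $H=L^2$ and $V=L^p$, where $1 \leq p \leq \infty$, and let $p'$ be the conjugate exponent. Every $g \in L^2$ vanishes outside a $\sigma$-finite set, so H\"older's inequality and its converse give $\|g\|_{V^\circ} = \|g\|_{p'}$. The norms in Theorem~\ref{thm:local} are therefore $\|F_s\|_{p'\to p}$ and $\|E_{1/t}\|_{p\to p'}$, computed on square-integrable functions. The endpoints $p=1,\infty$, for which reflexivity of a suitable couple has to be checked in \cite[\S2.4]{M}, need no separate treatment.

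\section{Applications}

The results of \S\ref{subsection:theorems} can be substituted for their counterparts wherever these are applied in \cite[\S3]{M} to manifolds, graphs and Lie groups. We only record the model case of polynomial growth. Here the inequalities are known \cite{CRS,M}, but the constant takes a simple form.

Let $\rho : X \to \left[0,+\infty\right[$ be measurable, and let $L$ be a positive self-adjoint operator on $L^2(X,m)$.

\begin{cor}
Assume that there are $c_1,c_2,d>0$ such that
\[m(\{\rho<r\}) \leq c_1r^d, \qquad \|E_\lambda\|_{1\to\infty} \leq c_2\lambda^{d/2} \qquad\text{for all $r,\lambda>0$.}\]
Then, for $0<\gamma<d/2$, $\lambda>0$ and $f \in L^2$,
\[\|E_\lambda f\|_2^2 \leq \frac{d}{d-2\gamma}\,(c_1c_2)^{2\gamma/d}\,\lambda^\gamma\,\|\rho^\gamma f\|_2^2,\]
and, for $\alpha,\beta>0$, with $D$ depending only on $c_1c_2$, $d$, $\alpha$, $\beta$,
\[\|f\|_2 \leq D\,\|\rho^\alpha f\|_2^{\frac{\beta}{\alpha+\beta}}\|L^{\beta/2}f\|_2^{\frac{\alpha}{\alpha+\beta}}.\]
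\end{cor}

\begin{proof}
Let $V=L^1$ and $Tf=\rho f$, so that $\|F_s\|_{\infty\to1} \leq m(\{\rho<s\})$. Conditions \eqref{eq:volume}--\eqref{eq:growth} hold on $A=\left]0,+\infty\right[$ with
\[\Phi(s)=c_1s^d, \quad \delta=\tfrac12, \quad \eta=(c_1c_2)^{-1/d}, \quad K=1, \quad M=\frac{1}{d-2\gamma}.\]
Apply Theorem~\ref{thm:local} and Corollary~\ref{cor:global}.
\end{proof}

For $X=\R^n$, $\rho=|x|$ and $L=-\Delta$ one can take $d=n$, $c_1=\omega_n$ and $c_2=(2\pi)^{-n}\omega_n$, where $\omega_n$ is the volume of the unit ball. This gives back the two inequalities from which we started.

\end{document}
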